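# An exact trace formula for three-dimensional hyperbolic cone-manifolds and application to deformed knot complements

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Selberg trace formula is extended to closed oriented hyperbolic three-manifolds with cone singularities of arbitrary angle along a link. Such spaces in general do not tessellate hyperbolic space, and their edges diffract waves. Under a non-resonance condition, diffraction of every order is accounted for exactly by absolutely convergent integrals over closed polygons with vertices on the edges. The weights are Sommerfeld's coefficient evaluated at a complex angle. The formula determines the wave trace up to point masses at the lengths of closed geodesics that cross an edge. The condition is verified, for all but countably many cone angles, in infinitely many one-parameter families.

# I Introduction

Hyperbolic orbifolds are the standard chaotic systems for which periodic-orbit theory is exact [1]. In three dimensions the trace formula for Kleinian groups is due to Elstrodt, Grunewald and Mennicke [2]. Aurich and Marklof [3] extended it to all co-compact lattices, including reflection groups. Later versions allow cusps with unitary twists [4], or non-unitary twists [5]. All of them need a discrete group: the dihedral angles around each edge of the fundamental cell must add up to $2\pi/m$. As stressed in [3], this leaves only isolated models in three dimensions.

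If the angle condition is dropped, a polyhedron with identified faces becomes a cone-manifold, and cone-manifolds come in continuous families [6, 7]. The method of images then fails, since the edges diffract.

A single edge was treated exactly by Sommerfeld [8]. His solution can be written as a superposition of sources along the edge [9], an idea going back to Maggi and Rubinowicz [10]. Asheim and Svensson [11] iterated this representation, with a real directivity, to model convex polyhedra. Exact multiple-scattering series are known in the plane [12, 13]. Diffractive orbits have been included in trace formulae asymptotically [14, 15], following Keller [16], and their leading wave-trace singularities are known rigorously for isolated cone points [17, 18]. Exact traces are known for a point scatterer on a hyperbolic surface [19] and for a single closed cone line in a space of infinite volume [20]. We know of no exact formula for a compact three-dimensional space with diffracting edges.

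We derive such a formula here. A spherical wave multiplied by a holomorphic function of its direction still solves the wave equation, which is classical [21]. We therefore give the edge sources a holomorphic directivity. By Cauchy's theorem, the shadows cast on one generation of waves then cancel against the poles of the next, also for skew edges. A divergence-free complex vector field replaces Selberg's unfolding and reduces the trace to closed orbits.

Section II states the result and compares it with the formula for lattices. Section III gives families to which it applies. The proof is in the appendix.

# II Geometry and trace formulae

Let $M$ be a closed oriented hyperbolic cone-manifold whose singular locus $\Sigma$ is a disjoint union of oriented closed geodesics, the *edges*. Around an edge $e$ there are right-handed coordinates $(\rho,\varphi,z)$ with

$$ds^2=d\rho^2+\sinh^2\!\rho\,d\varphi^2+\cosh^2\!\rho\,dz^2,\qquad(\varphi,z)\sim(\varphi+\theta,z)\sim(\varphi+\tau,z+\ell).\tag{1}$$

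The cone angle $\theta>0$, the length $\ell$ and the twist $\tau$ depend on $e$. We put $\nu=2\pi/\theta$.

The Friedrichs extension of $-\Delta$ has eigenvalues $E_n=p_n^2+1$ and real orthonormal eigenfunctions $\psi_n$. Our test functions are $h(p)=\int g(t)\mathrm e^{\mathrm ipt}dt$ with $g\in C_c^\infty(\mathbb R)$ even.

A *leg* is a geodesic segment whose interior avoids $\Sigma$. A *path* from $y$ to $x$ consists of legs of lengths $r_0,\dots,r_k$, joined at *vertices* $z_1,\dots,z_k\in\Sigma$. Its total length is $L$. A *loop* is a path with $y=x\notin\Sigma$. A *polygon* is a cyclic sequence of $k\ge1$ legs joined at $k$ vertices, one of which is marked. The positions of the ends and vertices are local coordinates on these sets. For fixed ends, $\int dP$ denotes integration over paths with respect to $dz_1\cdots dz_k$, summed over $k\geq0$.

At a vertex let $\beta^-,\beta^+$ be the angles which the incoming and outgoing velocities make with the edge. Let $\varphi^-,\varphi^+$ be the azimuths of the two legs. Define the complex angle

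$$u=\eta+\mathrm i\varphi=u^+-u^-,\qquad u^\pm=\eta^\pm+\mathrm i\varphi^\pm,\qquad\eta^\pm=\log\tan(\beta^\pm/2),\tag{2}$$

modulo $\mathrm i\theta$, and the coefficient

$$D(u)=-\frac1\theta\,\frac{\sin\nu\pi}{\cosh\nu u-\cos\nu\pi}.\tag{3}$$

The *amplitude* of a path or polygon is

$$A=\prod_{\text{vertices}}D(u_j)\;\prod_{\text{legs}}\frac1{\sinh r_j}.\tag{4}$$

The poles of $D$ lie at $u=\pm\mathrm i\pi$, with residues $\mp1/2\pi\mathrm i$. A vertex with $u=\pm\mathrm i\pi$ is called *straight*, since there the path is a limit of geodesics passing on one side of the edge. A path or polygon is *straight* if $k\geq1$ and all its vertices are straight.

We call $M$ *non-resonant* if

* (N1) the straight paths with both ends on $\Sigma$ form a set of dimension at most one;
* (N2) those among them whose ends coincide form a set of dimension at most zero;
* (N3) the straight loops form a set of dimension at most two.

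These are the dimensions expected in general position, because meeting an edge is one condition on a geodesic. Let $\mathcal G$ be the set of lengths of straight polygons, that is, of closed geodesics which cross $\Sigma$. It is finite in every bounded interval (see the appendix).

**Theorem.** *Let $M$ be non-resonant. For almost all $(y,x)$,*

$$\sum_nh(p_n)\psi_n(y)\psi_n(x)=-\frac1{2\pi}\int A\,g'(L)\,dP.\tag{5}$$

*If $g(l)=0$ for all $l\in\mathcal G$, then*

$$\begin{aligned}\sum_nh(p_n)={}&-\frac{\mathrm{Vol}(M)}{2\pi}\,g''(0)+\sum_e\frac{\ell}{12}\Big(\nu-\frac1\nu\Big)g(0)\\&+\sum_e\sum_{n=1}^\infty\frac{\ell\,\sinh(\nu n\ell)}{\sinh(n\ell)\,[\cosh(\nu n\ell)-\cos(\nu n\tau)]}\,g(n\ell)\\&+\sum_\gamma\frac{l_{\gamma_0}}{2(\cosh l_\gamma-\cos\vartheta_\gamma)}\,g(l_\gamma)\\&+\sum_{k=1}^\infty\frac1k\int_{k\text{-gons}}L\,g(L)\prod_{j=1}^k\frac{D(u_j)\,dz_j}{\sinh r_j}.\end{aligned}\tag{6}$$

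*Here $\gamma$ runs over the oriented closed geodesics of $M-\Sigma$, with length $l_\gamma$, primitive length $l_{\gamma_0}$ and rotation angle $\vartheta_\gamma$. The sums on the right are finite and the integrals converge absolutely.*

The first line of (6) is local. It corresponds to the mean spectral staircase

$$\frac{\mathrm{Vol}(M)}{6\pi^2}\,p^3+\sum_e\frac{\ell\,(\nu-\nu^{-1})}{12\pi}\,p .$$

The second line comes from orbits running along an edge. These edge contributions already occur for the isolated cone line of [20]. The third line is Selberg's sum, restricted to the geodesics that avoid the edges. The last line is new. It is real, because reversing a polygon conjugates its amplitude.

For $\theta=2\pi/m$ the coefficient $D$ vanishes. The identities

$$\sum_{j=1}^{m-1}\frac1{1-\cos(2\pi j/m)}=\frac{m^2-1}6,\qquad\frac1m\sum_{j=0}^{m-1}\frac1{\cosh d-\cos(\varphi+2\pi j/m)}=\frac{\sinh md}{\sinh d\,(\cosh md-\cos m\varphi)}$$

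then turn the edge terms into the elliptic and edge-orbit terms of formula (25) in [3], for a Kleinian group.

We can also compare with Keller's theory. The perimeter $L$ is stationary exactly when $\beta^+=\beta^-$ at every vertex, which is Keller's law, and such a polygon is a non-degenerate minimum. Suppose it has length $L_0$ and no straight vertex. By the Morse lemma its neighbourhood contributes to (6) a density in $t$ with leading term

$$\frac{(2\pi)^{k/2}\,L_0\,A}{k\,\Gamma(k/2)\,\sqrt{\det L''}}\;(t-L_0)_+^{k/2-1}.$$

Thus each diffraction costs a factor $p^{-1/2}$, and $D$ is evaluated at a real azimuth. The exact formula keeps all other polygons as well.

# III Deformed knot complements

Let $N$ be an oriented hyperbolic three-manifold of finite volume with one cusp. Let $\Pi\subset\pi_1N$ be the peripheral subgroup and $\mu\in\Pi$ a primitive element.

Thurston's Dehn surgery theorem [6, Ch. 5; 7] provides cone-manifolds $M_\theta$, $0<\theta<\theta_0$, with one edge of angle $\theta$ and meridian $\mu$, such that $M_\theta-\Sigma$ is diffeomorphic to $N$. Their holonomies $H_\theta$ can be chosen real-analytic in $\theta\in[0,\theta_0)$, with $H_0$ the complete structure and $H_\theta(\mu)\zeta=\mathrm e^{\mathrm i\theta}\zeta+1$.

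**Proposition.** *If the trace field of $N$ has odd degree, then $M_\theta$ is non-resonant for all but countably many $\theta$.*

The twist knot with $c\ge4$ crossings has a trace field of degree $c-2$ [22]. Hence the proposition covers every twist knot with an odd number $c\geq5$ of crossings, and every choice of $\mu$.

*Proof.* The lifts of the edge to the completed universal cover of $M_\theta-\Sigma$ correspond to the cosets $\gamma\Pi$. The lift $\gamma\Pi$ develops to the line with ends $H_\theta(\gamma)\infty$ and $H_\theta(\gamma)\zeta_0$, where $\zeta_0=(1-\mathrm e^{\mathrm i\theta})^{-1}$. We call $H_\theta(\gamma)\infty$ its first end. We claim that the following holds for all but countably many $\theta$:

*For any three distinct lifts $e_1,e_2,e_3$, the first ends of $e_1$ and $e_3$ do not lie in a common plane with $e_2$.*

There are countably many triples, and coplanarity is an analytic condition on $\theta$. So it suffices to exclude it for one triple and small $\theta$. Take $e_2=\Pi$. Let $\zeta_1,\zeta_3$ be the first ends of $e_1,e_3$, and let $c_1\ne c_3$ be their finite values at $\theta=0$. Coplanarity means that

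$$\frac{\zeta_3-\zeta_1}{\zeta_1-\zeta_0}=\mathrm i\theta\,(c_3-c_1)+O(\theta^2)$$

is real. If this holds identically, then $c_3-c_1$ is purely imaginary.

Translate so that $c_1=0$. The group $H_0(\pi_1N)$ then contains $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and some $V=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ with $b=\operatorname{tr}UV-2\neq0$. The traces of $\gamma,\gamma U,\gamma V,\gamma UV$ show that the entries of each of its elements $\gamma$ lie in the trace field. Hence so does $c_3-c_1$. But a non-zero purely imaginary algebraic number has even degree, because complex conjugation acts non-trivially on the field it generates. This proves the claim.

A straight path develops to a geodesic which crosses the developed lifts transversally at distinct points, so these lifts are distinct.

If (N1) fails, there are three distinct lifts such that $z_1$, $z_3$ and $e_2$ are coplanar for an open set of $(z_1,z_3)\in e_1\times e_3$. If (N2) fails, the same holds for $z_1$ in an interval and $z_3=\gamma z_1$, where $e_3=\gamma e_1$. In both cases coplanarity continues analytically to the first ends, contradicting the claim.

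If (N3) fails, there are $\gamma\ne1$ and $e_2$ such that $x$, $\gamma x$ and $e_2$ are coplanar for an open set of $x$, hence for all $x$. Since $\gamma$ fixes at most one lift, we can choose $e_1$ with $e_1,e_2,\gamma e_1$ distinct. Letting $x$ tend to the first end of $e_1$ gives a contradiction again. □

# IV Summary

The tessellation condition on the edge angles is not needed for an exact trace formula in three dimensions. For non-resonant cone-manifolds both the wave kernel and its trace are finite sums of explicit integrals over broken geodesics. The formula applies, outside a countable set of angles, along one-parameter deformations of knot complements.

Three limitations should be stated. We do not treat mirrors or vertices of the singular locus, so (6) extends the orientation preserving part of [3] and not its reflection terms. Resonant manifolds are not covered. Finally, we have not shown that $\mathcal G$ is empty for the examples of section III, and we do not evaluate the point masses that may occur there.

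# Appendix: Proof of the trace formula

Let $\operatorname{supp}g\subset(-T,T)$. All paths have length at most $T$, and $c,C$ denote positive constants. We write $\rho(x)$ for the distance to $\Sigma$. *The tube* is $\{\rho\le\rho_0\}$, where the tubes of radius $2\rho_0$ are embedded and disjoint. The initial and final unit velocities of a path are $w$ and $v$.

**Families of paths.** A geodesic leaving an edge at the angle $\beta$ satisfies $\sinh\rho=\sinh r\sin\beta$. Hence a leg which starts on $\Sigma$ has $r\ge c$ and $\sin\beta\ge c$ if it leaves the tube, or if it ends in a fixed compact subset of $M-\Sigma$. We call such legs *transversal*. Every leg from $\Sigma$ to $\Sigma$ is transversal, so $k$ is bounded.

Cut $M$ into geodesic simplices with $\Sigma$ in the one-skeleton. In one passage through the tube a leg sweeps out an azimuth less than $\pi$, so each leg crosses boundedly many simplices. The paths therefore fall into finitely many types, on each of which the legs can be developed into hyperbolic space. In hyperboloid coordinates each type is semialgebraic, and lengths and angles are globally subanalytic functions.

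Besides dimension theory we use three standard facts [23, 24]:

* Finite fibres of a subanalytic map have bounded cardinality.
* A positive subanalytic function of $t$ which tends to zero with $t$ lies between two powers of $t$ near zero.
* In a bounded subanalytic family of sets of positive codimension, the $\epsilon$-neighbourhoods have volume $O(\epsilon)$.

Put

$$b_j=\partial L/\partial z_j=\tanh\eta_j^+-\tanh\eta_j^-.$$

The second variation of the length of a leg is $\sin^2\!\beta\coth r\,dz^2$ if one end is fixed. If both ends move, it is at least $\tanh(r/2)(\sin^2\!\beta\,dz^2+\sin^2\!\beta'\,dz'^2)$. So $L$ is convex on each type, with positive definite Hessian. In particular each type contains at most one straight polygon, and $\mathcal G$ is locally finite.

A leg of a limit of paths may touch $\Sigma$, and such a contact is an additional straight vertex. Non-resonance gives the following statement, for paths with independent ends (each in $M-\Sigma$ or in $\Sigma$), for loops, for polygons, and for their limits.

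(∗) *The condition that a given non-empty set $S$ of vertices be straight has codimension greater than $|S|$, unless $S$ consists of all vertices of a polygon. The limits with a leg touching $\Sigma$ form a null set.*

To see this, note that the ends and the vertices outside $S$ determine the path up to finitely many choices. Two consecutive ones among these points are joined by a straight path, and we need this to be a proper condition on them. If both lie on $\Sigma$, this is (N1) or (N2). If both are the base point of a loop, it is (N3). In the remaining cases, straight paths depend on $3<4$ parameters if one end is on $\Sigma$, and on $5<6$ parameters if neither is. The same count applies to a touching leg.

**Convergence at the poles.**

**Lemma 1.** *Let $\mathcal K$ be a compact subanalytic set of points $(b,f,\sigma,\lambda)\in\mathbb R^n\times[0,\infty)^n\times\mathbb R^m\times[0,1]$. Let $\Psi_\lambda(b,\sigma)$ be the supremum of $\prod_j(|b_j|+f_j)^{-1}$ over the fibre of $\mathcal K$, or zero if the fibre is empty. Suppose that for each $\lambda$ and each non-empty $S\subset\{1,\dots,n\}$, the points with $b_j=f_j=0$ for $j\in S$ project to a null set in the variables $((b_j)_{j\notin S},\sigma)$. Then for every $1\le N<\infty$ there is $\alpha>0$ with*

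$$\sup_\lambda\int\Big(\int\Psi_\lambda^{1+\alpha}\,db\Big)^Nd\sigma<\infty .$$

*If the hypothesis fails only for $\lambda=0$ and $S=\{1,\dots,n\}$, the conclusion holds for $(|b|+\lambda)\Psi_\lambda$.*

*Proof.* By symmetry we may restrict to $|b_1|\le\dots\le|b_n|$. Let $G_j(b_{j+1},\dots,b_n,\sigma,\lambda)$ be the minimum of $\sum_{i\le j}(|b_i|+f_i)$ over the corresponding fibre of $\mathcal K$, truncated at $1$. It is subanalytic and lower semicontinuous, and for each $\lambda$ its zero set is null.

By compactness, the radius of the largest ball contained in $\{G_j\le t\}$ tends to zero with $t$, uniformly in $\lambda$. It is therefore $O(t^c)$. The set lies within this distance of its boundary, so its volume is $O(t^c)$ as well. Hence some negative power of $G_j$ is integrable, uniformly in $\lambda$.

At each point of $\mathcal K$ some $i\le j$ has $|b_i|+f_i\ge G_j/n$. Thus

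$$\Psi\le n\,\frac{|b_j|}{G_j}\prod_i|b_i|^{-1}\quad\text{for every }j,\qquad\text{and}\qquad\Psi\le\prod_i|b_i|^{-1}.$$

A weighted geometric mean gives, for small $0<\alpha_1<\dots<\alpha_n$ and much smaller $\alpha$,

$$\Psi^{1+\alpha}\le C\prod_j|b_j|^{\alpha_j/2-1}\,G_j^{-2\alpha_j}.$$

The measures $|b_j|^{\alpha_j/2-1}db_j$ are finite on bounded intervals. By the inequalities of Jensen and Hölder, it suffices that each $G_j^{-2nN\alpha_j}$ be uniformly integrable for their product with $d\sigma$. Now $G_j$ does not depend on $b_1,\dots,b_j$, and the density of the remaining factors lies in $L^{1+\alpha_{j+1}/4}$. So it is enough to choose $\alpha_n$ small and then, successively, $\alpha_j\ll\alpha_{j+1}$.

Consider the exceptional case. For $|b|\Psi$, the factor $|b|\le n|b_n|$ takes the place of $|b_n|/G_n$. For $\lambda\Psi$, apply the compactness argument to $\lambda\in[s,1]$. There is $N_1$ such that the largest ball in $\{G_n\le cs^{N_1}\}$ has radius at most $s$ for these $\lambda$. Hence $\min(1,G_n/\lambda^{N_1})$ has a uniformly integrable negative power. Using it in place of $G_n$ costs a factor $\lambda^{-N_1\alpha_n}$, which the factor $\lambda$ absorbs. □

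Let $I(y,x)=\int|A|\,dP$.

**Lemma 2.**

*(a) The integral of $|A|$ over all paths from $\Sigma$ to $\Sigma$, with the ends integrated, is finite. For almost every $y$ the same holds for the paths from $y$ to $\Sigma$, and the part of $I(y,\cdot)$ with $k\ge1$ lies in $L^N(M)$ for all $N<\infty$.*

*(b) The part of $I(x,x)$ due to loops not contained in the tube lies in $L^N(M)$ for all $N<\infty$.*

*(c) Let $\Theta$ be a bounded continuous function of the path. Suppose it vanishes for $L<c$ and for $x$ outside a compact subset of a chart of $M-\Sigma$. For a mollifier $m_\epsilon$ in that chart, as $\epsilon\to0$,*

$$\iint m_\epsilon(x-y)\int A\,\Theta\,dP\,dy\,dx\longrightarrow\int dx\int_{\rm loops}A\,\Theta\,dP .$$

*Proof.* In (a) restrict $y$ to a compact subset of $M-\Sigma$. In all three cases every vertex then has a transversal leg. The terms with $k=0$ that occur are bounded.

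Split the paths according to the set $J=\{j:|\eta_j|\le1\}$. Let $f_j$ be the distance of $\varphi_j$ from $\pm\pi+\theta\mathbb Z$. Then $|D(u_j)|\le C$ for $j\notin J$, and $|D(u_j)|\le C/(|b_j|+f_j)$ for $j\in J$.

At a vertex in $J$ both legs have $\sin\beta\ge c$. By the second variation, the Jacobian of $z_J\mapsto b_J$ is at least $c$ times the product of $1/\sinh r$ over the end legs attached to $J$. Let $\sigma$ consist of the ends and the vertices outside $J$, and let $\mathcal K$ be the closure of the image of a type. Up to bounded multiplicity,

$$|A|\,dP\le C\,W\,\Psi\,db_J\prod_{j\notin J}dz_j,$$

where $W$ is the product of $1/\sinh r$ over the other end legs. By (∗) the hypothesis of Lemma 1 holds. Limits in which a regular end falls on $\Sigma$ form a null set in $\sigma$.

For an end leg at $x$ we have $\int\sinh^{-1-\alpha}r\,dz\le C\rho(x)^{-\alpha}$. So if $F$ is a function of the ends lying in $L^{N/(N-1)}$, then $FW\in L^{1+\alpha}(d\sigma)$ for small $\alpha$. Lemma 1, Hölder's inequality and duality give (a) and (b).

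For (c) write $y=x+\epsilon\xi$, include $\xi$ in $\sigma$, and take $\lambda$ proportional to $\epsilon$. The hypothesis follows from (∗), for independent ends if $\epsilon>0$ and for loops if $\epsilon=0$. So the integrands are bounded in $L^{1+\alpha}$. They converge outside the null set of loops with a straight vertex or a touching leg, and Vitali's theorem applies. □

**Shadows and poles.** For a positively oriented orthonormal frame $(v,e_1,e_2)$ put $m_v=e_1+\mathrm ie_2$. The complex plane $\mathcal N_v=\mathbb Cv+\mathbb Cm_v$ depends only on $v$, and it contains $X+\mathrm i\,v\times X$ for every $X$. Dot products are complex bilinear.

The quantities $u^\pm$ are holomorphic coordinates for the outgoing and incoming velocities at a vertex. Hence $u_k$ has zero derivative in $x$ along $\mathcal N_v$, and $u_1$ has zero derivative in $y$ along $\mathcal N_w$.

**Lemma 3.** *For almost every $y$ the following holds. Let $Z(x,v,w,t)\in\mathcal N_v$ be smooth, and zero for $t\ge T$ and for $x$ outside a compact subset of $M-\Sigma$. Then*

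$$\int dx\int\operatorname{div}_x\big(A\,Z(x,v,w,L)\big)\,dP=0,$$

*where the divergence is taken pointwise, at fixed vertices. The same holds with $(x,v)$ and $(y,w)$ exchanged.*

*Proof.* The integral converges absolutely by Lemma 2(a). Fix the path up to its last vertex $a$, and let $A'$ be the amplitude of this path from $y$ to $a$. For $k=0$ take $a=y$ and $A'=D=1$. Since $Z\cdot\nabla D=0$, the integrand is $A'D\operatorname{div}(Z/\sinh r)$ in polar coordinates at $a$.

The radial part of $Z$ integrates to zero along each ray that misses $\Sigma$. For the transversal part $Z_\perp$, define a one-form on the sphere of directions at $a$ by

$$\varpi(X)=\int_0^\infty Z\cdot X(r)\,dr,$$

where $X(r)$ is the parallel transport of $X$ along the ray. Since $Z_\perp$ is a multiple of $m_v$, we have $\varpi=\Phi\,du^+$ for some function $\Phi$. (For $k=0$ use any holomorphic coordinate.) The coordinate formula for the divergence gives

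$$\int D\operatorname{div}(Z_\perp/\sinh r)\,dx=\int D\,(\partial_\eta+\mathrm i\partial_\varphi)\Phi\;d\eta\,d\varphi=-\mathrm i\int D\,d\varpi .$$

The form $\varpi$ vanishes near the two directions along the edge. It is smooth, with bounded derivatives, off finitely many arcs. These *slits* consist of the directions of legs from $a$ to $\Sigma$.

By (∗), for almost every fixed part of the path the poles of $D$ lie off the slits. Also, with finitely many exceptions, the two straight continuations of a ray in a slit do not meet $\Sigma$ again. Stokes' theorem gives

$$\int D\,d\varpi=\sum_{\rm slits}\int D\,(\varpi_{\rm left}-\varpi_{\rm right})-2\pi\mathrm i\sum\operatorname{Res}(D\varpi).\tag{7}$$

For a path ending on $\Sigma$, let $Q_\pm$ be the integral of $Z\cdot U$ along its straight continuation with $\varphi=\pm\pi$. Here $U$ is the parallel transport of $(\partial_z)_\perp$, the component of the unit edge tangent normal to the ray.

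On the sphere at $a$ we have $\partial_\eta=-(\partial_z)_\perp$. The residues of $D$ therefore make the last term of (7) equal to $-(Q_+-Q_-)$, evaluated for the path ending at $a$. For $k=0$ this term is absent.

Parametrize a slit by the point $z$ which its rays hit. Its tangent is the parallel transport of $(\partial_z)_\perp/\sinh r$. The rays on its left are displaced in the direction $v\times\partial_z$, so they pass the edge with $\varphi=+\pi$. The contributions to $\varpi_{\rm left}$ and $\varpi_{\rm right}$ from before the edge agree. The slit term is therefore

$$\int\frac{D}{\sinh r}\,(Q_+-Q_-)\,dz,$$

evaluated for the path extended to $z$.

But $A'D/\sinh r$ is the amplitude of the extended path. So after integration the slit term of order $k$ cancels the pole term of order $k+1$. Each converges absolutely by Lemma 2(a), and the sum over $k$ vanishes.

Reversing a path conjugates $A$, and $\overline{\mathcal N_{-w}}=\mathcal N_w$. This gives the last assertion. □

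**The kernel.** The space $M$ is bi-Lipschitz equivalent to a smooth closed manifold, and $\Sigma$ has zero capacity. Elliptic theory [25, Ch. 8] shows that $E_n\asymp n^{2/3}$ and that the $\psi_n$ are Hölder continuous, with polynomially bounded supremum norms. So the left side $K_h(y,x)$ of (5) is continuous. The interior gradient estimate gives $|\nabla\psi_n|\le C\rho^{\alpha-1}$ for some $\alpha>0$.

Let $\omega=\omega(\rho)$ increase from $0$ to $1$ on $[\epsilon,2\epsilon]$, with $\omega'\le C/\rho$. For an eigenfunction $\psi$ with parameter $p$ put

$$G(t)=\frac1{2\pi}\int_t^\infty g(s)\cos p(s-t)\,ds .$$

Then $G''+p^2G=-g'/2\pi$ and $4\pi G(0)=h(p)$.

Apply Lemma 3 to $Z=\omega\,G(t)(\nabla\psi+\mathrm i\,v\times\nabla\psi)$. The field $G(L)\,v\times\nabla\psi/\sinh r$ has zero divergence, because $v=\nabla r$. Near $\Sigma$ all terms are bounded by $C\,I(y,x)\rho^{\alpha-2}$, which is integrable by Lemma 2(a). We may therefore let $\epsilon\to0$.

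Along a ray from the last vertex $a$, reached after length $L_a$, integration by parts gives

$$\int_0^\infty\big[G\sinh r\,\Delta\psi+(G'\sinh r-G\cosh r)\,\partial_r\psi\big]dr=G(L_a)\psi(a)-\int_0^\infty(G''+p^2G)\,\psi\sinh r\,dr .$$

For $k=0$ the boundary term integrates over the directions to $4\pi G(0)\psi(y)$. For $k\ge1$ it integrates to zero. Indeed, $D$ is holomorphic and periodic on each side of $\eta=0$ and decays at infinity, so its mean over $\varphi$ vanishes. We obtain

$$h(p)\psi(y)=-\frac1{2\pi}\int dx\,\psi(x)\int A\,g'(L)\,dP .$$

For almost every $y$ both sides of (5) are square integrable in $x$, and we have shown that their coefficients agree. This proves (5).

**Localization of the trace.** For a loop based at $x$ put

$$q=|v-w|^2,\qquad Y=\frac{v-w-\mathrm i\,v\times w}{q}.$$

Then $Y\in\mathcal N_v\cap\mathcal N_w$, $Y\cdot v=\frac12$ and $Y\cdot w=-\frac12$. As $x$ moves with the vertices fixed, $\nabla L=v-w$. We claim that

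$$Y\cdot\nabla L=1,\qquad\operatorname{div}(AY)=0.\tag{8}$$

Only the second identity needs proof. For $e\perp v$, the derivative of $Y$ with respect to $v$ is

$$\partial_vY[e]=\big(e-\mathrm i\,e\times w+2(e\cdot w)Y\big)/q .$$

Its trace over $v^\perp$ is $(2-(1+v\cdot w))/q=\frac12$. Substitution shows that it annihilates $m_v$. Its values are multiples of $m_w$, since $Y\in\mathcal N_w$ and $Y\cdot w$ is constant. Exchanging $v$ and $w$ changes the sign of $Y$, so $\partial_wY$ has trace $-\frac12$, annihilates $m_w$, and has values in $\mathbb Cm_v$.

For $k\ge1$ we have $\nabla_Xv=\coth r_k\,X_{\perp v}$ and $\nabla_Xw=-\coth r_0\,X_{\perp w}$. Hence $\operatorname{div}Y=\frac12(\coth r_0+\coth r_k)$. Also $Y\cdot\nabla r_0=Y\cdot\nabla r_k=\frac12$, and $Y$ annihilates $u_1$ and $u_k$. This gives (8).

For $k=0$, let $\mathcal P$ be parallel transport along the loop. The two derivatives acquire the extra terms $-\mathcal PX_{\perp w}/\sinh L$ and $\mathcal P^{-1}X_{\perp v}/\sinh L$. These contribute no trace, because $\mathcal Pm_w\in\mathbb Cm_v$. So $\operatorname{div}Y=\coth L$, and (8) follows again.

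Let $\chi=\chi_1(q/\delta)$, where $\chi_1$ increases smoothly from $0$ to $1$ on $[\frac12,1]$. Then

$$\int dx\int_{\rm loops}\operatorname{div}\big(\omega\chi\,g(L)\,A\,Y\big)\,dP=0.\tag{9}$$

To prove this, use a partition of unity to replace $\omega$ by a function supported in an upper half-space chart. The planes $\mathcal N_v$ are conformally invariant. Identifying tangent spaces by Euclidean translation, we can therefore define $q$ and $Y\in\mathcal N_v\cap\mathcal N_w$ for paths with nearby ends $x\neq y$. Cut off $g$ near $L=0$, which does not affect the loops based in $\operatorname{supp}\omega$.

Now apply Lemma 3, in $x$ and in $y$, to the field whose Euclidean components, including the volume density, are $m_\epsilon(x-y)\,x_3^{-2}\omega\chi gY$. Integrate over the other variable and add. The derivatives of the mollifier cancel, and Lemma 2(c) gives (9).

Lemma 2(c) also lets us restrict (5) to the diagonal, where the direct segment contributes $-g''(0)/2\pi$. Combining this with (8) and (9),

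$$\int\omega\Big[K_h(x,x)+\frac{g''(0)}{2\pi}\Big]dx=\frac1{2\pi}\int dx\int_{\rm loops}A\Big[\chi g\,Y\!\cdot\!\nabla\omega-\omega(1-\chi)g'+\omega g\,Y\!\cdot\!\nabla\chi\Big]dP.\tag{10}$$

We let first $\omega\to1$ and then $\delta\to0$. The left side tends to $\sum_n h(p_n)+\mathrm{Vol}(M)g''(0)/2\pi$.

**Loops in the tube.** These have $k\le1$ and wind $n\in\mathbb Z$ times along the edge. Put $d=|n|\ell$. By (N3), $n\tau\not\equiv\pm\pi$ modulo $\theta$.

A loop with $k=0$ turns through an angle $\vartheta\equiv n\tau$ with $|\vartheta|<\pi$, and $\cosh L=\cosh^2\!\rho\cosh d-\sinh^2\!\rho\cos\vartheta$. Since $Y\cdot\nabla L=1$, any function $F(\rho)$ satisfies

$$\int A\,g(L)\,Y\!\cdot\!\nabla F\,dx=\frac{\theta\ell}{2(\cosh d-\cos\vartheta)}\int g(L)\,F'(\rho)\,d\rho.\tag{11}$$

A loop with $k=1$ has $\varphi=n\tau$. From $d\eta=(\coth r_0+\coth r_1)\,dz$ we get $A\,dz=D(\eta+\mathrm in\tau)\,d\eta/\sinh L$. In particular, the tube loops with $n\ne0$ make a bounded contribution to $I(x,x)$.

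We shall need the function

$$B(d,\varphi)=\sum_{\substack{\vartheta\equiv\varphi\ (\theta)\\|\vartheta|<\pi}}\frac1{\cosh d-\cos\vartheta}+\int_{-\infty}^\infty\frac{D(\eta+\mathrm i\varphi)\,d\eta}{\cosh d+\cosh\eta}=\frac{\nu\sinh\nu d}{\sinh d\,(\cosh\nu d-\cos\nu\varphi)}.\tag{12}$$

The second equality is Sommerfeld's contour argument. Integrate $\cot\frac{\nu(\zeta-\varphi)}2\big/\big(2\mathrm i\theta(\cosh d-\cos\zeta)\big)$ around the strip $|\operatorname{Re}\zeta|<\pi$. The real poles give the sum, and the poles $\pm\mathrm id$ give minus the right side. The boundary gives minus the integral, because

$$\cot\tfrac\nu2(\pi+\mathrm iu)+\cot\tfrac\nu2(\pi-\mathrm iu)=-2\theta D(u).$$

**The edge term.** Consider the first term on the right of (10). For fixed $\delta$ the field $\chi Y$ is bounded, and $|\nabla\omega|\le C/\rho$. By Lemma 2(b) and the bound just noted, only the tube loops with $n=0$ survive as $\omega\to1$. They have $q\ge c$, so $\chi=1$ on them for small $\delta$.

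For $k=0$ we use (11) with $F=\omega$ and $\vartheta\ne0$. For $k=1$ we have $Y=v/2$, $r_0=r_1=r$, $\sinh r=\sinh\rho\cosh(\eta/2)$ and $v\cdot\nabla\rho=\tanh\rho\coth r$. Hence

$$A\,Y\!\cdot\!\nabla\rho\;dz=\frac{D(\eta)\,d\eta}{2\sinh\rho\cosh\rho\,(1+\cosh\eta)} .$$

Including the factor $1/2\pi$, the total is

$$\frac{\theta\ell}{4\pi}\,g(0)\lim_{d\to0}\Big[B(d,0)-\frac1{\cosh d-1}\Big]=\frac{\theta\ell}{4\pi}\,\frac{\nu^2-1}6\,g(0)=\frac\ell{12}\Big(\nu-\frac1\nu\Big)g(0).$$

The second term on the right of (10) involves no tube loop with $n=0$. It is dominated by an integrable function and tends to zero with $\delta$, since $q=0$ is a null set.

It remains to evaluate the third term. The estimates below also show that it converges absolutely for small fixed $\delta$, so we set $\omega=1$.

**Loops without vertices.** As $\delta\to0$, the loops with $k=0$ and $q\le\delta$ accumulate on finitely many closed geodesics. Near each of them $q=L'(\rho)^2$ is a function of the distance $\rho$ from the axis, and (11) applies with $F=\chi$.

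A geodesic $\gamma$ in $M-\Sigma$ corresponds to $\theta=2\pi$ and $\ell=l_{\gamma_0}$, and yields the third line of (6). An edge traversed $n\ne0$ times yields $\theta\ell g(d)/4\pi$ times the sum in (12), with $\varphi=n\tau$. For a geodesic crossing $\Sigma$ the domain of integration in (11) is only reduced. Its contribution tends to zero because $g$ vanishes on $\mathcal G$.

**Loops with vertices.** Develop the two legs at $x$ as sides of a hyperbolic triangle with third side $d$. Put $R=r_0+r_k$ and $s=r_k-r_0\in(-d,d)$, and let $\phi$ be the azimuth of $x$ about the third side. At fixed vertices,

$$\cosh d=\cosh R-\frac q4(\cosh R-\cosh s),\qquad\frac{dx}{\sinh r_0\sinh r_k}=\frac{dR\,ds\,d\phi}{2\sinh d}.$$

Since $Y\cdot\nabla R=1$ and $Y\cdot\nabla s=0$,

$$\frac{Y\cdot\nabla\chi\;dx}{\sinh r_0\sinh r_k}=\frac{\chi'(q)\,dq\,ds\,d\phi}{2\sinh d}.\tag{13}$$

The other two angles of the triangle are $O(\sqrt\delta)$. There are three cases.

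**Case 1.** *Both legs at $x$ lie in the tube and $k\ge2$.* These legs make angles $O(\sqrt\delta)$ with the edge, while the other legs at $z_1$ and $z_k$ are transversal. Hence $D(u_1)D(u_k)=O(\delta^\nu)$. The rest of the loop is a path from $\Sigma$ to $\Sigma$, so by (13) and Lemma 2(a) the contribution is $O(\delta^\nu)$.

**Case 2.** *Both legs lie in the tube and $k=1$.* Now $d=|n|\ell\ne0$, the azimuth $\phi$ ranges over an interval of length $\theta$, and $z_1$ over one of length $\ell$. The half-angle formula for the triangle gives

$$\mathrm e^{\pm\eta}=\frac{\sinh\frac{d-s}2}{\sinh\frac{d+s}2},\qquad|ds|=\frac{\sinh d\;|d\eta|}{\cosh d+\cosh\eta}.$$

The limit is $\theta\ell g(d)/4\pi$ times the integral in (12), with $\varphi=n\tau$. Together with the loops without vertices this makes $\theta\ell\,g(d)B(d,n\tau)/4\pi$. Summing over $n\ne0$ gives the second line of (6).

**Case 3.** *One of the legs at $x$ leaves the tube.* The two legs stay within $O(\sqrt\delta)$ of the third side, in position and direction. So for small $\delta$ we have $d\ge c$, and the third side meets the edges with $\sin\beta\ge c$.

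Use the coordinates $z_1,\dots,z_k,\;q/\delta,\;s/d,\;\phi$, and put $\lambda=\sqrt\delta$. The $b_j$ are analytic functions of these coordinates and of $\lambda$. At $\lambda=0$ they form the gradient of the perimeter of the polygon obtained by replacing the two legs with the third side. Hence the Jacobians of $z_J\mapsto b_J$ are bounded below for small $\lambda$. As in Lemma 2, the integrand is then bounded by $C|g(L)|\Psi_\lambda$, where $\sigma$ consists of $q/\delta$, $s/d$, $\phi$ and the vertices outside $J$.

For $\lambda>0$ the hypothesis of Lemma 1 follows from (∗) for loops. Limits with $|s|=d$ are null in $\sigma$, and limits with $x\in\Sigma$ lose two dimensions.

For $\lambda=0$ the hypothesis follows from (∗) for polygons, except at the finitely many straight polygons. Near such a polygon $z^0$, of length $l\in\mathcal G$, non-degeneracy of the Hessian gives $|z-z^0|\le C(|b|+\lambda)$. Hence

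$$|g(L)|\le C|L-l|\le C(|b|+\lambda),$$

and the last clause of Lemma 1 applies.

The integrands are therefore bounded in $L^{1+\alpha}$, including at $\lambda=0$. This proves the absolute convergence claimed in the theorem.

By (∗), almost every limiting polygon has no straight vertex and no side touching $\Sigma$. Near such a polygon all values of $(s/d,\phi)$ occur for small $\delta$, and the integrand converges. By Vitali's theorem and (13), with $\int\chi'\,dq=1$ and $\iint ds\,d\phi=4\pi d$, the contribution to (10) tends to

$$\int_{k\text{-gons}}d\cdot g(L)\,A\;dz_1\cdots dz_k,$$

where $d$ is the length of the side ending at the marked vertex. Averaging over the $k$ cyclic shifts of the mark replaces $d$ by $L/k$. This is the last line of (6), and the proof is complete. □
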